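# When bi-interpretability implies identity: a finitely axiomatized solid sequential theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enayat asked in 2016 whether a consistent, finitely axiomatized, sequential theory can be solid. We show that it can. In fact, every theory in a finite signature, relativized to a new predicate, becomes solid and sequential after the conservative addition of one axiom. We also prove that no model of a finitely axiomatized solid sequential theory has a definable linear order. Hence the answer to Enayat's question is negative for all extensions of PA⁻.

## 1. Introduction

Signatures are finite and relational; functions are represented by their graphs. A theory is *sequential* if some formula $x\in y$ provably satisfies adjunctive set theory AS on the whole universe: there is an empty set, and $x\cup\{y\}$ exists for all $x,y$. Interpretations between structures may be multidimensional, may use parameters, and may interpret equality by a congruence. "Definable" allows parameters.

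A *retraction* of a structure $M$ consists of a structure $N=I(M)$ interpreted in $M$, a structure $J(N)$ interpreted in $N$, and an $M$-definable isomorphism $\iota:M\to J(N)$. We then call $M$ a *retract* of $N$. A theory $T$ is *solid* if, for every retraction with $M,N\models T$, there is an $M$-definable isomorphism $M\to N$.

Solidity passes to extensions in the same signature. It implies *tightness*: bi-interpretable extensions of $T$ in its signature have the same theorems [E].

### Previous results

Friedman and Visser [FV] proved that sequential theories are synonymous if they are bi-interpretable by one-dimensional, identity-preserving interpretations. Above a solid theory, arbitrary bi-interpretability implies outright identity.

Visser [V1] proved that PA is solid, and Enayat [E] proved the same for ZF and second-order arithmetic. Their proofs use axiom schemes in full. Enayat asked [E, §3]:

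> Is there a consistent sequential finitely axiomatized theory that is solid?

Subsequent results pointed to a negative answer. The following theories are not even tight:

- Zermelo set theory and ZFC without power set (Freire and Hamkins [FH]);
- GB, ACA₀, and their extensions by $\Sigma^1_k$-comprehension (Freire and Williams [FW]);
- the $\Pi_n$-consequences of PA or ZF (Enayat and Łełyk [EL]);
- KP with full set induction, and many related set theories (Glazer and Meadows [GM]).

Gruza, Kołodziejczyk and Łełyk [GKL] constructed solid proper subtheories of PA, but these are not finitely axiomatizable. To my knowledge, Enayat's question has remained open even with "tight" in place of "solid".

### New results

**Theorem A.** For every signature $L$ there are a signature $L^+\supseteq L$, containing a new unary predicate $B$, and a single $L^+$-sentence $S_L$ such that:

1. $S_L$ is sequential and solid. The required isomorphism $M\to I(M)$ is definable using only the parameters of $I$.
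2. Every countable $L$-structure is the $B$-part of a model of $S_L$.

**Corollary.** For every $L$-theory $U$, the theory $S_L+U^B$ is sequential and solid, and it proves $\varphi^B$ if and only if $U\vdash\varphi$. For extensions of $S_L$ in its signature, bi-interpretability, synonymy and logical equivalence coincide.

Here the superscript denotes relativization, and conservativity follows from part 2 and the completeness theorem. By Kleene's theorem (see [CV]), a recursively axiomatized theory with only infinite models has a finitely axiomatized conservative extension. So every such theory, for example ZFC, has a *finitely axiomatized* solid sequential extension that is conservative in the above sense.

The second theorem identifies an obstruction. Call a theory *bounded* if it has axioms of bounded quantifier-alternation depth. Finitely axiomatized theories are bounded.

**Theorem B.** Let $T$ be bounded and sequential, and suppose some model of $T$ has a definable linear order of its universe. Then $T$ has nonisomorphic countable models $M,N$ such that $M$ is a retract of $N$. In particular, $T$ is not solid.

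Since PA⁻ is sequential [J], no consistent bounded extension of PA⁻, in any finite signature, is solid. No induction or soundness is assumed. The same holds for extensions of ACA₀ and of GB with global choice, because sets of numbers, respectively classes, can be ordered lexicographically.

### The idea

A model of $S_L$ is an increasing union of substructures $M_n$. Its automorphisms over the numbers form an inverse limit of groups $\Gamma_n$. The kernel of $\Gamma_{n+1}\to\Gamma_n$, as an abstract group, encodes all of $M_n$. One axiom ensures that there are very few closed normal subgroups. A retraction must then induce an isomorphism between open subgroups, from which we read off an isomorphism of the models.

The passage from interpretations to continuous homomorphisms is classical [AZ]. Involutions, and the absence of definable orders, were used to separate notions of sameness of theories in [FV, §7] and [CM]. Our groups are built by the method of Higman, Neumann and Neumann [HNN], carried out over a quotient; compare [M].

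## 2. Encoding a structure in a group

Fix a signature $\Sigma$ with symbols $R_i$ of arities $k_i\ge1$. Choose distinct primes $p_i>2\max_jk_j+1$, and put
$$F_i=\mathrm{Sym}(2k_i+1)\times C_{p_i}.$$
The conjugacy classes of involutions in $F_i$ are represented by $\tau_1,\dots,\tau_{k_i}$, where $\tau_j$ is a product of $j$ disjoint transpositions. Every automorphism of $F_i$ preserves each of these classes, since the two factors have coprime orders and $2k_i+1\ne6$. Also, $F_i$ embeds in $F_j$ only if $i=j$.

For a group $W$ containing an involution, define a $\Sigma$-structure $\mathrm{Inv}(W)$ as follows. Its elements are the conjugacy classes $[s]$ of involutions. The relation $R_i([s_1],\dots,[s_{k_i}])$ holds if some embedding $F_i\to W$ sends each $\tau_j$ into $[s_j]$. This is one fixed parameter-free interpretation.

We use three standard facts about the fundamental group of a graph of groups [S].

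- The vertex groups embed in it.
- Every finite subgroup fixes a vertex of the Bass–Serre tree, and so is conjugate into a vertex group.
- If two elements of vertex groups are conjugate, they are linked by a finite chain of edge identifications and conjugations inside vertex groups. This holds because an element fixing two vertices fixes the path between them.

**Lemma 1.** Let a countable group $\Gamma$ act by automorphisms on a countable $\Sigma$-structure $X$. There are a countable group $E$, a split epimorphism $\pi:E\to\Gamma$ with kernel $W$, and an isomorphism $\kappa:\mathrm{Inv}(W)\to X$ such that:

(a) $\kappa[gsg^{-1}]=\pi(g)\,\kappa[s]$ for all $g\in E$ and all involutions $s\in W$.

(b) Elements of infinite order with the same image under $\pi$ are conjugate by an element of $W$.

(c) For every $g\ne1$ in $E$, there is $w\in W$ such that $gwg^{-1}w^{-1}$ has infinite order.

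(d) Every element of $W$ is a product of two elements of $W$ of infinite order.

*Proof.* Take the free product of groups $\langle s_x\rangle$ of order two, for $x\in X$, and copies $F_{i,\bar x}$ of $F_i$, for $\bar x\in R_i^X$. For each $i,\bar x,j$, add a stable letter conjugating $\tau_j\in F_{i,\bar x}$ to $s_{x_j}$. Call the result $W_0$. It is the fundamental group of a graph of groups whose nontrivial vertex groups are the finite groups just listed.

Label $s_x$ by $x$, and label the conjugates of $\tau_j$ in $F_{i,\bar x}$ by $x_j$. Edge identifications and conjugations inside vertex groups preserve labels. Thus every involution of $W_0$ is conjugate to exactly one $s_x$. Any embedding $F_i\to W_0$ is conjugate to an isomorphism onto some $F_{i,\bar x}$, and so sends $\tau_j$ into $[s_{x_j}]$. Therefore $[s_x]\mapsto x$ is an isomorphism $\mathrm{Inv}(W_0)\to X$.

The group $\Gamma$ permutes the presentation of $W_0$. Put $E_0=W_0\rtimes\Gamma$, with projection $\pi$. Then (a) holds for $E_0$.

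Given $E_m$ and $\pi:E_m\to\Gamma$ with kernel $W_m$, put
$$E_{m+1}=\langle E_m,\ z,\ t_{a,b}\mid t_{a,b}\,a\,t_{a,b}^{-1}=b\rangle,$$
where $(a,b)$ ranges over all pairs of elements of infinite order with $\pi(a)=\pi(b)$. Extend $\pi$ by sending the new generators to $1$.

We claim that inclusion induces an isomorphism $\mathrm{Inv}(W_m)\to\mathrm{Inv}(W_{m+1})$. Since $E_{m+1}=W_{m+1}E_m$, the group $W_{m+1}$ acts transitively on the vertices of the Bass–Serre tree of this multiple HNN extension. Its stabilizer of the base vertex is $W_m$. So every finite subgroup of $W_{m+1}$ is $W_{m+1}$-conjugate into $W_m$. Edge stabilizers are torsion-free, so an involution fixes exactly one vertex. Hence an element of $W_{m+1}$ conjugating one involution of $W_m$ to another fixes the base vertex, and lies in $W_m$. These two observations prove the claim.

Let $E=\bigcup_mE_m$. The claim gives $\kappa$, and (a) holds because $E=W\Gamma$. Property (b) holds by construction. For (c) and (d), work in $E_m*\langle z\rangle\le E_{m+1}$ for large $m$, and use the commutator $gzg^{-1}z^{-1}$ and the factorization $w=(wz)z^{-1}$. ∎

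## 3. The theory and its models

The signature $L^+$ consists of $L$, the symbols $B,\in,\mathrm{Num},<$, and symbols for the following:

- a level function;
- a set of *group elements*, with a multiplication and a binary restriction relation;
- an action $(g,x)\mapsto g\cdot x$;
- a set of *frames*, with an evaluation map $\mathrm{ev}(a,i)$;
- a decoding map $\kappa$.

We use $\mathrm{Inv}$ for the signature $\Sigma=L^+$. The sentence $S_L$ is the conjunction of the following first-order conditions on a structure $M$.

**(S1)** The relation $\in$ satisfies AS, and $B$ is nonempty. The structure $(\mathrm{Num},<)$ is a linear order with least element $0$, in which each $n$ has an immediate successor $n+1$. Every element has a level in $\mathrm{Num}$, and elements of $\mathrm{Num}$ have level $0$.

Write $M_n$ for the induced $L^+$-substructure on the elements of level at most $n$.

**(S2)** The group elements of level $n$ form a group $\Gamma_n$. For $n\le k$, restriction $g\mapsto g|n$ is an epimorphism $\Gamma_k\to\Gamma_n$. These maps form an inverse system.

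Write $\Gamma_{n,k}$ for the kernel of $\Gamma_k\to\Gamma_n$. From now on, $W_n$ denotes $\Gamma_{n,n+1}$.

**(S3)** The group $\Gamma_n$ acts on $M_n$ by automorphisms fixing $\mathrm{Num}$ pointwise. Its action on itself is conjugation. If $n\le k$, $g\in\Gamma_k$ and $x\in M_n$, then $g\cdot x=(g|n)\cdot x$.

**(S4)** The frames of level $n$ form one free $\Gamma_n$-orbit. For each such frame $a$, the map $\mathrm{ev}(a,\cdot)$ is a surjection $\mathrm{Num}\to M_n$.

**(S5)** The restriction of $\kappa$ to the involutions of $W_n$ induces an isomorphism $\mathrm{Inv}(W_n)\to M_n$.

**(S6)** For $n\le k$, every involution of $\Gamma_n$ is the restriction of an involution of $\Gamma_k$.

**(S7)** If $1\ne g\in\Gamma_k$, there is $n<k$ with $g|n=1$ and $g|(n+1)\ne1$.

**(S8)** If $n<k$, $g\in\Gamma_k$ and $g|(n+1)\neq1$, then every element of $\Gamma_{n,k}$ is a product of four conjugates of $g^{\pm1}$ by elements of $\Gamma_{n,k}$.

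In these axioms, $n$ and $k$ are variables ranging over $\mathrm{Num}$. There are no schemes. By (S1), $S_L$ is sequential.

**Proof of Theorem A(2).** Let $\mathfrak B$ be a countable $L$-structure. We construct countable structures $M_n$, for $n\in\omega$, together with actions of groups $\Gamma_n$. Each $M_n$ consists of some atoms and all hereditarily finite sets over them, with actual membership.

The atoms of $M_0$ are the disjoint union of $B=\mathfrak B$, an ordered copy $\mathrm{Num}$ of $\omega$, a trivial group $\Gamma_0$, and one frame. Evaluation at that frame is any surjection onto $M_0$. All elements have level $0$.

Given $M_n$, apply Lemma 1 to the action of $\Gamma_n$ on $M_n$. This gives $\Gamma_{n+1}=E$, its restriction map $\pi$, and the decoding map on $W_n$. Add as new atoms the elements of $\Gamma_{n+1}$ and frames $a_g$, for $g\in\Gamma_{n+1}$. Close under finite sets, and give all new elements level $n+1$.

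Let $\Gamma_{n+1}$ act on the old atoms through $\pi$, on itself by conjugation, and on the new frames by $h\cdot a_g=a_{hg}$. Extend the action to sets. Choose a surjection $e:\omega\to M_{n+1}$ and put $\mathrm{ev}(a_g,i)=g\cdot e(i)$.

Every tuple added to a relation contains a new element, so $M_n$ is an induced substructure of $M_{n+1}$. The action preserves all relations. For $\kappa$, this is Lemma 1(a). For the action relation, it is the identity
$$h\cdot(g\cdot x)=(h\cdot g)\cdot(h\cdot x).$$
The other cases are immediate.

The union of the $M_n$ satisfies (S1)–(S5) and (S7). It satisfies (S6) because each $\pi$ splits.

For (S8), call $a\in\Gamma_{n,k}$ *good* if $a|(n+1)$ has infinite order. Any two good elements $a,b$ are conjugate in $\Gamma_{n,k}$. Indeed, they agree at level $n$. If they agree at level $l$, where $n\le l<k$, then by Lemma 1(b) their restrictions to level $l+1$ are conjugate under $W_l$. Lift the conjugator to $\Gamma_{l,k}$, conjugate $a$ by it, and continue.

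Now let $g$ be as in (S8). By Lemma 1(c), some $g\,(wg^{-1}w^{-1})$ with $w\in\Gamma_{n,k}$ is good. By Lemma 1(d), every element of $\Gamma_{n,k}$ is a product of two good elements. This proves (S8). ∎

## 4. Proof of solidity

Let $M$ be any countable model of $S_L$. Its numbers need not be well ordered, and we use no induction on them. Let $G$ be the group of all automorphisms of $M$ that fix $\mathrm{Num}$ pointwise, with the topology of pointwise convergence. Let $G_n$ be the pointwise stabilizer of $M_n$.

**Lemma 2.**

1. Each $g\in G$ acts on $M_n$ as a unique element $g|n\in\Gamma_n$. This identifies $G$ with $\varprojlim\Gamma_n$, and all the projections are onto.
2. $G_n$ is the stabilizer in $G$ of any frame of level $n$. The $G_n$ form a strictly decreasing neighbourhood basis of open normal subgroups, and $G_n/G_{n+1}\cong W_n$.
3. Every $G_n$ contains an involution. Every $g\ne1$ belongs to $G_n\setminus G_{n+1}$ for some $n$.
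4. If a closed subgroup $R\le G$ is normalized by $G_n$, then $R\le G_{n+1}$ or $G_n\le R$.
5. Every nontrivial closed normal subgroup of any $G_p$ is open.

*Proof.* Fix a frame $a$ of level $n$. For $g\in G$, there is a unique $\gamma\in\Gamma_n$ with $g(a)=\gamma\cdot a$. Both $g$ and $\gamma$ preserve evaluation and fix the numbers, so they agree on $M_n$. Conversely, by (S3), a compatible family of elements of the $\Gamma_n$ defines an automorphism of $M$. Any element of $\Gamma_n$ extends to such a family, by successive lifting along a cofinal $\omega$-sequence in $\mathrm{Num}$.

By (S5), $W_n$ contains an involution. This completes (1) and (2). Lifting that involution using (S6), and applying (S7), gives (3).

For (4), suppose $g\in R\setminus G_{n+1}$ and $h\in G_n$. For any $k>n$, apply (S8) to $g|k$ and $h|k$, and lift the four conjugators to $G_n$. We obtain an element of $R$ that agrees with $h$ on $M_k$. Since $R$ is closed, $h\in R$.

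Statement (5) follows from (3) and (4). ∎

**Proof of Theorem A(1).** Let $(I,J,\iota)$ be a retraction with $M\models S_L$ and $N=I(M)\models S_L$. We may assume that $M$ is countable. Otherwise, pass to a countable elementary substructure containing the parameters; the assertion that a given formula defines an isomorphism is first-order.

Define $G,G_n$ for $M$ as above, and define $H,H_m$ in the same way for $N$.

*Step 1: the induced homomorphisms.* Choose $p$ so that $M_p$ contains the parameters of $I$ and $\iota$, and representatives of the parameters of $J$. The interpretation $I$ gives a continuous homomorphism $\alpha:G_p\to\mathrm{Aut}(N)$.

An automorphism $h$ of $N$ fixing the parameters of $J$ acts on $J(N)$. Transporting this action along $\iota$ gives an automorphism $\beta(h)$ of $M$. The homomorphism $\beta$ is continuous. Since $G_p$ preserves the graph of $\iota$,
$$\beta(\alpha(g))=g\qquad(g\in G_p).\tag{1}$$

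An automorphism of a linear order whose square is the identity is itself the identity. So the kernel of the action of $G_p$ on $\mathrm{Num}^N$ contains every involution of $G_p$. By Lemma 2(3) and 2(5), this kernel is open. The same argument applies to $\beta$.

We can therefore choose $q$ so that $\beta$ is defined on $H_q$ and maps it into $G$. After increasing $p$, we may also assume that $\alpha(G_p)\le H_q$.

*Step 2: $\alpha$ is an isomorphism onto an open subgroup.* Suppose the kernel of $\beta$ on $H_q$ is nontrivial. Then it is open, by Lemma 2(5). Its preimage under $\alpha$ is open, and hence nontrivial. This contradicts (1).

So $\beta$ is injective on $H_q$. Put $O=\{h\in H_q:\beta(h)\in G_p\}$, an open subgroup of $H$. By (1), the maps $\alpha:G_p\to O$ and $\beta:O\to G_p$ are mutually inverse isomorphisms of topological groups.

*Step 3: $\alpha$ matches the levels.* Choose $r$ and $n_0\ge p$ with $\alpha(G_{n_0})\le H_r\le O$. Fix $n\ge n_0$. Take $h\in\alpha(G_n)\setminus\alpha(G_{n+1})$, and let $m$ satisfy $h\in H_m\setminus H_{m+1}$.

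Then $m\ge r$, so $H_m$ normalizes the closed subgroups $\alpha(G_n)$ and $\alpha(G_{n+1})$. Lemma 2(4), applied to each of them, gives
$$\alpha(G_{n+1})\le H_{m+1}<H_m\le\alpha(G_n).$$
Thus $\beta(H_{m+1})$ and $\beta(H_m)$ are distinct closed normal subgroups of $G_p$ lying between $G_{n+1}$ and $G_n$. By Lemma 2(4), they are $G_{n+1}$ and $G_n$ respectively.

We have obtained an increasing function $\mu$ such that, for $n\ge n_0$,
$$\alpha(G_n)=H_{\mu(n)},\qquad \mu(n+1)=\mu(n)+1.$$
Its range is cofinal in $\mathrm{Num}^N$, because $\alpha$ is continuous.

*Step 4: the isomorphism.* For $n\ge n_0$, the map $\alpha$ induces a group isomorphism $\psi_n:W_n^M\to W^N_{\mu(n)}$. By (S5), the equation
$$\varphi_n(\kappa(s))=\kappa(\psi_n(s)),\qquad s\text{ an involution of }W_n^M,\tag{2}$$
defines an $L^+$-isomorphism $\varphi_n:M_n\to N_{\mu(n)}$. The elements of $G$ and $H$ preserve $\kappa$ and act on these kernels by conjugation. Hence
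$$\varphi_n(g(x))=\alpha(g)(\varphi_n(x))\qquad(g\in G_p).\tag{3}$$

We show that $\varphi_k$ extends $\varphi_n$ whenever $n_0\le n<k$. The map $\varphi_k$ sends the largest level occurring in $M_k$ to the largest level occurring in $N_{\mu(k)}$. So it maps $\Gamma_k^M$ onto $\Gamma^N_{\mu(k)}$. It preserves the action, which is faithful by (S4). Therefore (3) gives
$$\varphi_k(g|k)=\alpha(g)|\mu(k)\qquad(g\in G_p).\tag{4}$$

Let $n_0\le j\le k$. By (4), the image of $\Gamma^M_{j,k}$ under $\varphi_k$ is $\Gamma^N_{\mu(j),\mu(k)}$. Since $\varphi_k$ is an $L^+$-isomorphism, this image is also $\Gamma^N_{\varphi_k(j),\mu(k)}$. Kernels with different first indices are different, so $\varphi_k(j)=\mu(j)$.

We can now restrict (4) to level $n+1$, obtaining
$$\varphi_k(g|(n+1))=\alpha(g)|(\mu(n)+1).$$
Thus $\varphi_k$ agrees with $\psi_n$ on $W_n^M$. As $\varphi_k$ preserves $\kappa$, equation (2) shows that it extends $\varphi_n$.

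Consequently, $\varphi=\bigcup_{n\ge n_0}\varphi_n$ is an isomorphism $M\to N$.

*Step 5: definability.* Let $Q(n,w,y,y')$ be the following first-order statement about $M$:

> There are $k>n$, an element $\gamma\in\Gamma_{n,k}$ with $\gamma|(n+1)=w$, and a tuple $\bar u$ in $M_k$, such that $\bar u$ represents $y\in N$ and $\gamma\cdot\bar u$ represents $y'\in N$.

It uses only the parameters of $I$. For $n\ge n_0$, Lemma 2(1) shows that it holds exactly when some $g\in G_n$ satisfies $g|(n+1)=w$ and $\alpha(g)(y)=y'$.

Now $\mu(n)$ is the largest $m$ such that $\alpha(G_n)$ fixes the frames of $N$ of level $m$. This is expressible using $Q$. Next, $\psi_n(w)$ is the unique $w'\in W^N_{\mu(n)}$ such that $Q(n,w,y,w'\cdot y)$ holds for a frame $y$ of level $\mu(n)+1$.

By (2), a single formula $\chi(n,x,y)$, using only the parameters of $I$, therefore defines $\varphi_n$ for all $n\ge n_0$. Finally, $\varphi(x)=y$ if and only if $\chi(n,x,y)$ holds for all sufficiently large $n$. ∎

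## 5. Linearly ordered theories

We prove Theorem B by constructing Ehrenfeucht–Mostowski-style models in which both the generators and the standard natural numbers are definable.

In this section, write $\varepsilon$ for the formula witnessing sequentiality. Let $\mathrm{App}(s,x,y)$ say that some $\varepsilon$-member of $s$ is a Kuratowski pair of $x$ and $y$. Write $s(x)$ for this $y$ when it exists and is unique. In a model of AS, every finite function is represented by some $s$.

Say that a model *codes* $r\subseteq\omega$ if it has elements $s,v,x_0,x_1,\dots$ such that $x_{k+1}=s(x_k)$ and $r=\{k:x_k\mathrel\varepsilon v\}$. A countable model codes only countably many sets. An *ordered graph* is a graph with a linear order on its vertices. Copies of ordered graphs are always induced.

**Proposition 3.** Let $T$ be consistent, bounded and sequential, and let $r\subseteq\omega$. There are a countable ordered graph $Y$, containing a copy of every countable ordered graph, and countable models $N(X)\models T$, for $X\subseteq Y$, such that:

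(a) $X\subseteq N(X)$, and $N(X)$ defines both the ordered graph $X$ and a copy of $(\omega,+,\times,r)$.

(b) $N(X)$ codes $r$, and every set coded in $N(X)$ is coded in $N(Y)$.

(c) There are functions $t_e$ on finite powers of $Y$, for $e\in\omega$, such that $N(X)$ consists of their values on tuples from $X$. Whether an atomic formula holds of $t_{e_1}(\bar x_1),\dots,t_{e_k}(\bar x_k)$ depends only on the indices $e_i$ and the quantifier-free type of $\bar x_1\cdots\bar x_k$ in $Y$. One $t_e$ is the identity.

*Proof.*

*Step 1: the ambient model.* Choose a finite set $\Delta$ of formulas, written with $\neg,\wedge,\exists$ and closed under subformulas. Include the atomic formulas, $x\mathrel\varepsilon y$, $\mathrm{App}$, $\exists y\,\mathrm{App}$ and $\exists!y\,\mathrm{App}$. Arrange also that $\Delta$-elementary substructures of models of $T$ satisfy $T$.

If $T$ is finite, it suffices to include its axioms. In general, use partial truth predicates [V2, EV]. For each $n$, there are an interpretation of arithmetic in AS and a formula $\mathrm{True}_n$, respecting the interpreted equality, such that AS proves $\sigma\leftrightarrow\mathrm{True}_n(\ulcorner\sigma\urcorner)$ for all sentences $\sigma$ of the given signature with alternation depth at most $n$. It then suffices to include the axioms of AS, the formula $\mathrm{True}_n$, and the formulas for zero and successor.

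Take a model of $T$ with universe $\omega$. Expand it by all functions and relations on $\omega$, and let $\Omega$ be an ultrapower by a nonprincipal ultrafilter on $\omega$. Then $\Omega$ is $\aleph_1$-saturated, and its elements are also nonstandard natural numbers. We identify finite sets of numbers with their binary codes.

Fix a nonstandard $c$, and put $\ell_0=c$ and $\ell_{n+1}=2^{2^{\ell_n}}$. Call a number *small* if it is below $\ell_n$ for some standard $n$. Fix $z$ above all small numbers.

By transfer, every relation $R\subseteq\omega^k$ has a *table* $p\in\Omega$. This means that $p(x_1)\cdots(x_k)$ is defined exactly on $[0,z]^k$, where it is $1$ or $0$ according to whether $R$ holds. A $\Delta$-elementary substructure is closed under application. If it contains $p$ and $1$, it therefore defines the restriction of $R$ to its own elements in $[0,z]$, using only the signature of $T$.

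We need tables for finitely many relations:

- order, addition, multiplication and $r$;
- the relations for reading diagrams, and the relation Next, from Step 2;
- the edge relation and the relation $A\subseteq a(j,u,D)$ from Step 3;
- the relations $x\in A$ and $|A|\ge d$.

These are relations on $\omega$ whose definitions do not depend on the tables. Let $p_0,\dots,p_b$ consist of their tables and two further elements. The first represents the successor function on $[0,z]$. The second has as its $\varepsilon$-members the numbers in $[0,z]$ satisfying $r$.

*Step 2: a canonical sequence of diagrams.* A *listing* of length $\ell\ge c$ is an internal sequence $(w_i)_{i<\ell}$ such that $w_{2i}=i$ whenever $2i<\ell$, and $w_{2j+1}=p_j$ for $j\le b$.

Its *diagram* is a number recording $\ell$ and the truth values of the formulas of $\Delta$ at all tuples of positions. Use a fixed recursive coding with polynomially many binary digits. Then the diagram is below $2^{2^\ell}$. Say that $s$ *realizes* a diagram $D$ of length $\ell$ if $s(i)$ is defined for all $i<\ell$ and $(s(i))_{i<\ell}$ is a listing with diagram $D$. The tables make this expressible in the signature of $T$.

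Let $\mathrm{Next}(D,D')$ be the following recursive relation. The diagram $D$ has some length $\ell$, the diagram $D'$ extends it and has length $2^{2^\ell}$, and:

- for each existential formula that $D$ records as true, $D'$ records a position holding a witness;
- for some position $j$, the diagram $D'$ records that $w_j(w_{2i})=w_i$ for all $i<\ell$.

The second condition says that the entry in position $j$ realizes $D$.

Let $D_0$ be any realizable diagram of length $c$. Let $D_{n+1}$ be the least realizable $D'$ with $\mathrm{Next}(D_n,D')$. Such a $D'$ exists: extend a listing for $D_n$ by putting the required witnesses, and an element representing that listing, in new odd positions.

Each $D_n$ is small. By saturation, fix a single listing $w$ whose initial segment of length $\ell_n$ has diagram $D_n$, for every standard $n$.

*Step 3: the generators.* Join numbers $x<y$ by an edge if the $x$-th binary digit of $y$ is $1$. Every finite ordered graph embeds in the resulting ordered graph. The *rank* of a finite ordered graph is the largest $k$ such that it contains copies of all ordered graphs with at most $k$ vertices. A set $A$ is *$f$-free* if, whenever $\bar x$ is from $A$ and $f(\bar x)\in A$, the value $f(\bar x)$ is an entry of $\bar x$.

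For all $k$ and $e$, every set of sufficiently large rank has, for each $e$-ary $f$, an $f$-free subset of rank at least $k$. To see this, take a finite ordered graph $P$ of rank at least $k$. Replace each vertex by an interval of $h>|P|^{e+1}$ twins, and embed the result in the given set. Choose one twin from each interval, independently at random. For an $e$-tuple $\bar v$ from $P$ and a vertex $u$ outside it, the probability that $f$ sends the chosen $\bar v$ to the chosen $u$ is at most $1/h$. So some choice is $f$-free.

Enumerate all pairs of a total recursive function of arity at least two and a natural number as $(f_n,m_n)$, with $m_n\le n$. Put $A_0=[0,c)$. Among the internal subsets of $A_n$ that are free for $\bar x\mapsto f_n(c,D_{m_n},\bar x)$, let $A_{n+1}$ be the least one of maximal rank. Every $A_n$ has nonstandard rank, by the preceding paragraph.

Earlier diagrams can be computed from $c$ and $D_n$. Thus $A_n=a(n,c,D_n)$ for a fixed function $a$ on $\omega^3$ such that each $a(n,\cdot,\cdot)$ is recursive.

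Let the $t_e$ enumerate the functions $\bar x\mapsto w_i$, where
$$i=\min\bigl(f(c,D_m,\bar x),\ \ell_m-1\bigr),$$
for $f$ total recursive and $m\in\omega$. Taking $i=2x$ and $m=1$ gives the identity on $[0,c)$.

We use the Nešetřil–Rödl theorem [NR]. It says that, for finite ordered graphs $P,Q$, there is a finite ordered graph in which every two-colouring of the copies of $P$ is constant inside some copy of $Q$. By this theorem and saturation, $\bigcap_nA_n$ contains a copy $Y$ of the countable universal ordered graph that satisfies the indiscernibility requirement in (c). Indeed, any finitely many requirements can be met inside any $A_n$ by finitely many applications of the theorem.

For $X\subseteq Y$, put
$$K(X)=\{f(c,D_m,\bar x): f\text{ total recursive},\ m\in\omega,\ \bar x\text{ from }X\},$$
$$N(X)=\{w_i:i\in K(X),\ i\text{ small}\}.$$
We regard $N(X)$ as a substructure of $\Omega$ in the signature of $T$. Then (c) holds. The set $K(X)$ is closed under total recursive functions, and freeness gives
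$$K(X)\cap\bigcap_nA_n=X.\tag{5}$$

*Step 4: absoluteness.* Write $K=K(X)$ and $N=N(X)$.

The sets $K$ and $N$ have the same small elements. If $i\in K$ is small, then $i=w_{2i}\in N$. Conversely, suppose $i=w_j$ is small, with $j\in K$ small. For large $m$, we can compute $i$ from $j$ and $D_m$, by finding the even position whose entry equals $w_j$.

The substructure $N$ is $\Delta$-elementary in $\Omega$, by the Tarski–Vaught test: the position of a required witness can be computed from a sufficiently late diagram. Hence $N\models T$. It contains the $p_j$, the standard numbers, $c$, the set $X$, and every $D_n$ and $A_n$. Statement (b) follows. Similarly, $N$ contains an element that realizes $D_n$ in $\Omega$, since its position can be computed from $D_{n+1}$.

Suppose $s,D\in N$, where $D$ is a small diagram of length $\ell_n$. We claim that "$s$ realizes $D$" has the same truth value in $N$ as in $\Omega$. It is a finite conjunction of statements quantified universally over tuples of positions below $\ell_n$. Each instance at positions in $N$ is absolute, by $\Delta$-elementarity.

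Suppose some instance fails in $\Omega$. Write $s=w_j$, with $j\in K$ small. For large $m$, the diagram $D_m$ records which values $s(i)$, for $i<\ell_n$, are defined. It also records positions holding these values, and their $\Delta$-relations. The first failing instance can therefore be computed from $j$, $D$ and $D_m$. Its positions are small elements of $K$, so it also fails in $N$. This proves the claim.

It follows that, *as evaluated in $N$*, $D_{n+1}$ is the least realizable $D'$ with $\mathrm{Next}(D_n,D')$.

*Step 5: defining $\omega$ and $X$.* Using the tables, let $\theta(d,x)$ say in $N$ that $d\le z$ and that there are $h$ and $A\le z$ such that:

- $h(0)=D_0$, and for every $j<d$, the value $h(j+1)$ is the least realizable $D'\le z$ with $\mathrm{Next}(h(j),D')$;
- $x\in A$, $|A|\ge d$, and $A\subseteq a(j,c,h(j))$ for every $j\le d$.

By Step 4, any such $h$ satisfies $h(j)=D_j$ for all standard $j\le d$. If $d$ is standard, such an $h$ exists by AS, and we may take $A=A_d$. So in this case $\theta(d,x)$ holds exactly for the elements $x$ of $A_d\cap N$. This set is nonempty, since it contains $\min A_d$.

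Suppose $\theta(d,x)$ holds with $d$ nonstandard. Then $A\subseteq\bigcap_nA_n$, and $A$ has nonstandard size. As $A<2^c$ is small, it belongs to $K(X_0)$ for some finite $X_0\subseteq X$. Its first $|X_0|+1$ elements also belong to $K(X_0)$. This contradicts (5).

Hence $\exists x\,\theta(d,x)$ defines $\omega$ in $N$. By (5), the formula $\forall d\in\omega\ \theta(d,x)$ defines $X$. The tables supply the remaining relations in (a). ∎

**Proof of Theorem B.** Add to $T$ the sentence saying that the given formula, for some parameters, linearly orders the universe. The result is still consistent, bounded and sequential. So we may assume that all models of $T$ have definable linear orders.

Apply Proposition 3 with $r=\varnothing$, obtaining $Y$ and the models $N(X)$. Let $\Phi\subseteq\omega$ record the arities of the $t_e$ and the truth values in (c). Since $N(Y)$ is countable, we can choose $r'\subseteq\omega$ that computes $\Phi$ and is not coded in $N(Y)$.

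A second application of Proposition 3 gives a countable model $M\models T$ that codes $r'$ and defines $(\omega,+,\times,r')$. In particular, $M$ defines $\Phi$. It can also quantify over finite sequences of its elements, represented as functions on initial segments of its definable copy of $\omega$.

Interpret an ordered graph $X$ in $M$ as follows. Its first block of vertices is $M$. For each $k$-ary relation $R$ of $M$ and each $1\le i\le k$, there is a block of vertices $(R,i,\bar a)$, for $\bar a\in R$. Order each block lexicographically, using the order on $M$. Place the blocks consecutively, separated by marker vertices. Join $(R,i,\bar a)$ to $a_i$, and to $(R,j,\bar a)$ for $j\ne i$.

With the markers as parameters, $X$ defines the structure $M$ on its first block. Indeed, $R(\bar a)$ holds exactly when there are pairwise adjacent vertices $v_1,\dots,v_k$ such that $v_i$ lies in block $(R,i)$ and is adjacent to $a_i$.

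Identify $X$ with a subset of $Y$. By (c), $M$ interprets $N(X)$. The domain consists of pairs $(e,\bar x)$, and equality and the relations are read from $\Phi$ and the quantifier-free types of the tuples. The inclusion $X\to N(X)$ is $M$-definable, since it is given by one $t_e$.

By (a), $N(X)$ defines $X$, and hence a copy of $M$. The isomorphism from $M$ to this copy is the restriction of that inclusion, so it is $M$-definable. Thus $M$ is a retract of $N(X)$.

Finally, $M$ codes $r'$, whereas $N(X)$ does not, by (b). So the two models are not isomorphic. ∎

## 6. Remaining questions

We have not determined the interpretability strength of $S_L$. Can a finitely axiomatized solid sequential theory be interpretable in Robinson's Q?

Theorem B concerns solidity and leaves the corresponding question for tightness open. Is there a consistent, finitely axiomatized, tight extension of PA⁻?
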